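\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
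\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title[A converse to the Krichever construction]{A converse to the Krichever construction in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In one space variable, the Krichever construction accounts for very few of the solutions of the KP-hierarchy. We prove that in two or more space variables it accounts for all of them. Consider a germ of a solution of finitely many Zakharov--Shabat equations for matrix partial differential operators, with a fixed characteristic variety $Z$ of multiplicity one. If the flows of top order imbed $Z$, and this order is large enough, then the solution comes from a projective variety $X$ containing $Z$ as an ample divisor, and is linearized on $\Pic^0(X)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
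The Krichever construction \cite{K,Mum2} uses projective curves to solve the Zakharov--Shabat equations
\begin{equation}\label{eq:ZS}
\partial_{t_i}L_j-\partial_{t_j}L_i=[L_i,L_j]
\end{equation}
for ordinary differential operators $L_j$. The solutions so obtained are very special. A general solution of the KP-hierarchy depends on arbitrary functions, and corresponds to a point of an infinite dimensional grassmannian \cite{S,SW}. By a theorem of Mulase \cite{Mul}, curves account for the points whose orbit under the flows is finite dimensional.

Sato \cite{S} proposed extending the theory to operators in $n$ variables. Nakayashiki \cite{N} obtained matrix solutions of \eqref{eq:ZS} from abelian varieties, and their subvarieties were treated in \cite{Mi,CMN}. Rothstein \cite{R} obtained solutions from every Cohen--Macaulay projective variety, and put the flows in Lax form. In all this work the variety is the input. Rothstein raised the possibility that his flows are induced from an infinite dimensional manifold, as they are when $n=1$. Behind this lies a basic question: what is the general solution of \eqref{eq:ZS} in several variables?

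We show that for $n\ge2$ the Krichever solutions are the general solution. We do not assume that the coefficients are periodic, that the orbit is finite dimensional, or that any two operators commute. The input is a germ of a solution of finitely many equations. The spectral variety is the output.

\subsection{}\label{subsec:data}
Let $n\ge2$. We prescribe the eigenvalues of the principal symbols by means of the following data.

$\bullet$ A connected reduced projective variety $Z$ of dimension $n-1$, possibly singular or reducible, and an ample line bundle $\cN$ on $Z$. Set $R_p=H^0(Z,\cN^p)$ and $R=\bigoplus R_p$.

$\bullet$ Sections $\xi_1,\dots,\xi_n\in R_1$ with no common zero. They define a finite morphism $\phi:Z\to\PP$.

$\bullet$ Integers $c_1\le\dots\le c_d$. A $d\times d$ matrix of differential operators has order $\le p$ if its $(a,b)$ entry has order $\le p+c_a-c_b$.

$\bullet$ Sections $s_j\in R_{k_j}$, $j=1,\dots,m$, with $k_j\ge1$. Set $k=\max k_j$ and $J=\{j\mid k_j=k\}$.

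A \emph{solution} is a collection of germs of holomorphic $d\times d$ matrix operators $L_j(x,t,\partial_x)$ of order $\le k_j$, where $x\in\C^n$ and $t\in\C^m$, satisfying \eqref{eq:ZS}. We require that the joint eigenvalues of their symbols be the $s_j$, and that the eigenvectors form a line bundle on $Z$. This line bundle may move with $(x,t)$. See Definition \ref{def:solution}.

\begin{Main}[Theorem \ref{thm:main}]
There is an integer $k_0$, depending only on $(Z,\cN,\xi,c)$, with the following property. Assume that $k\ge k_0$ and that the sections $s_j$, $j\in J$, imbed $Z$ in projective space. Then every solution is given by the Krichever construction.

That is, there are a projective variety $X$ containing $Z$ as an ample Cartier divisor with normal bundle $\cN$, a Cohen--Macaulay sheaf $\cF$ of rank one on $X$, and a family
$$\mu=\sum x_a\xi_a+\mu'(t)$$
of polar parts along $Z$, such that $\partial_{t_j}\psi=L_j\psi$ for a basis $\psi$ of the module of sections of $\cF$ with essential singularity $e^{\mu}$ along $Z$.
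\end{Main}

If $Z$ is smooth, $2n$ general sections of $\cN^k$ imbed it. Thus in two space variables, four flows are enough to force the existence of a spectral surface. The theorem also applies to every sufficiently long truncation of the full hierarchy, which has one flow for each element of a basis of $R$ in large degrees.

The function $\mu'$ only reparametrizes the times. Apart from it and the gauge, no arbitrary functions remain.

\begin{Main}[Theorem \ref{thm:linear}]
Under the same hypotheses, the triples $(X,Z,\cF)$ form a bounded family. In a suitable gauge, the coefficients of the $L_j$ are rational functions on $\Pic^0(X)$, evaluated at a point that moves linearly with $\mu$. The number of nonstationary flows is bounded independently of $k$ and $m$. If $Z$ is smooth, then $X$ is normal and $\Pic^0(X)$ is an abelian variety of dimension at most $h^1(Z,\O_Z)$.
\end{Main}

So these equations have no infinite dimensional phase space. For smooth $Z$, every solution is expressed by abelian functions. Solitons, which require a linear subgroup of $\Pic^0(X)$, can occur only when $Z$ is singular.

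The argument also gives a several variable form of the classification of commuting operators of rank one by Burchnall--Chaundy \cite{BC} and Krichever. Here the order is unrestricted.

\begin{Main}[Theorem \ref{thm:commuting}]
Consider commuting matrix operators of the same order in $n\ge2$ variables, whose symbols are as above and imbed $Z$. Then their centralizer is a commutative ring $H^0(X,\O(*Z))$, imbedded by the Krichever construction.
\end{Main}

\subsection{}
The proof rests on a Hartogs phenomenon. Equation \eqref{eq:ZS} says that operators of order $k$ have commutators of order $k$ rather than $2k$. Microlocally, such operators generate a nearly commutative thickening of $Z$. Since $\dim Z>0$, a globally defined symbol of very negative degree vanishes. We use this first to produce differential operators that nearly commute with the flows, and then to correct them so that they commute exactly. The use of thickenings of the divisor at infinity is in the spirit of the ribbons of Kurke, Osipov and Zheglov; see \cite{KOZ}. Passing from a thickening to a projective variety is in the spirit of Grothendieck's Lefschetz theory.

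Infinite dimensional theories in several variables have been developed by Parshin \cite{P}, Plaza Mart\'\i n \cite{Pl} and Zheglov \cite{Zh}. They work in iterated Laurent series or completed rings of operators, whereas our $L_j$ are differential operators in the usual sense. A perturbative obstruction to integrability in higher dimensions was found by Zakharov and Schulman \cite{ZS}.

Neither the imbedding hypothesis nor the bound on $k$ can be dropped from the first theorem, and $k_0$ must depend on $Z$. Our value of $k_0$ is explicit but is not claimed to be optimal. We do not treat symbols whose joint eigenvalues are everywhere multiple, or scalar systems of Calogero--Moser type, whose symbols do not imbed $\PP$.

\subsection{}
Section \ref{sec:data} defines solutions and recalls the Krichever construction. Section \ref{sec:micro} contains the microlocal calculus. Section \ref{sec:almost} constructs global operators that nearly commute with a given family. Section \ref{sec:flows} uses the flows to obtain a commutative ring. The spectral variety is built in section \ref{sec:variety}, and the linearization is deduced in section \ref{sec:linear}. Section \ref{sec:examples} shows that the hypotheses are needed, and determines $X$ when $Z$ is a theta divisor.

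\section{Solutions and Krichever data}\label{sec:data}

\subsection{Filtered matrices}
Write $y=(x,t)$. Let $O=\C\{x,t\}$ and $O_t=\C\{t\}$ be the rings of convergent power series. Set
$$D=O[\partial_{x_1},\dots,\partial_{x_n}],\qquad A=M_d(D),$$
and let $A_p$ denote the matrices of order $\le p$. With $\gamma=c_d-c_1$, one has $A_p=0$ for $p<-\gamma$.

Let $S=\C[\xi_1,\dots,\xi_n]\subset R$, and grade $E=M_d(S)$ so that $\gr A=O\otimes E$. Then $E$ acts on the module $S^d$ of row vectors, whose $a$-th generator is placed in degree $c_a$.

\begin{Def}\label{def:solution}
A \emph{system of eigenlines} is a homomorphism of graded $S$-algebras $\iota:R\to O\otimes E$ such that, for every $y$ near $0$, the resulting graded $R$-module $S^d$ defines a line bundle $\cL_y$ on $Z$.

A \emph{solution} consists of a system of eigenlines and operators $L_j\in A_{k_j}$ which have symbols $\iota(s_j)$ and satisfy \eqref{eq:ZS}.
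\end{Def}

Since $\phi_*\cL_y=\bigoplus\O(-c_a)$, the morphism $\phi$ is flat of degree $d$. We extend $\iota$ linearly to $O\otimes R$. A \emph{gauge transformation} is the conjugation of all the operators $\partial_{t_j}-L_j$ by a unit of $A_0$.

\subsection{The module of a solution}
Let $M=D^d$ be the module of row vectors. Let $M_p$ consist of the rows whose $a$-th entry has order $\le p-c_a$ for each $a$. The ring $A$ acts on $M$ on the right. Equation \eqref{eq:ZS} says that the operators
$$\nabla_{x_a}u=\partial_{x_a}\circ u,\qquad \nabla_{t_j}u=\partial_{t_j}(u)+uL_j$$
form a flat connection on $M$. Equivalently, the operators $\partial_{t_j}-L_j$ commute. Hence so do the derivations
$$\delta_jP=\partial_{t_j}P-[L_j,P].$$
Call $P\in A$ \emph{flat} if $\delta_jP=0$ for all $j$. The flat operators are the endomorphisms of $(M,\nabla)$.

\subsection{The Krichever construction}\label{subsec:krichever}

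\begin{Def}
\emph{Krichever data} consist of a reduced projective variety $X$ of pure dimension $n$, containing $Z$ as an ample Cartier divisor with normal bundle $\cN$, and a torsion-free coherent sheaf $\cF$ on $X$. We require that $\cF$ be invertible near $Z$, that $\cEnd(\cF)=\O_X$, and that
\begin{equation}\label{eq:ACM}
H^i(X,\cF(pZ))=0\qquad\text{for all $p$ and $0<i<n$.}
\end{equation}
\end{Def}

Such a sheaf is Cohen--Macaulay. Let
$$\Pi=H^0(X,\O(kZ)/\O)$$
be the space of polar parts. A polar part of order $\le j$ has a leading coefficient in $R_j$, and $R_1\subset\Pi$.

For $\nu\in\Pi$, let $\cP_\nu$ be the line bundle whose sections are the holomorphic functions off $Z$ which, near each point of $Z$, are $e^{\tilde\nu}$ times a holomorphic function. Here $\tilde\nu$ is a local meromorphic function with polar part $\nu$.

Let $\mu(y)=\sum x_a\xi_a+\mu'(t)$ be a germ of a holomorphic map to $\Pi$, with $\mu(0)=0$. Assume that $\partial_{t_j}\mu'$ has order $\le k_j$ and leading coefficient $s_j$. Let $M_p(\cF,\mu)$ be the $O$-module of germs of holomorphic families of sections of $\cF\otimes\cP_{\mu(y)}(pZ)$. Differentiation in $y$ acts on the union $M(\cF,\mu)$. This is the Baker--Akhiezer module.

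We recall from \cite[Theorem 3.2]{R} why it is free over $D$. By \eqref{eq:ACM}, each $M_p(\cF,\mu)$ is free over $O$ and commutes with base change. The fiber of the associated graded module at $y=0$ is $\bigoplus_pH^0(Z,\cF(pZ)|_Z)$. This is free over $S$ by \eqref{eq:ACM} and Horrocks' criterion. Lifting homogeneous generators gives a filtered basis $\psi=(\psi_1,\dots,\psi_d)^T$. Let $c_a$ be the degree of $\psi_a$.

The equations $\partial_{t_j}\psi=L_j\psi$ now define a solution, which we call a \emph{Krichever solution}. Its eigenlines are $\cL_y=\cF\otimes\cP_{\mu(y)}|_Z$. The equations $f\psi=L_f\psi$ imbed $H^0(X,\O(*Z))$ in the flat operators. A change of filtered basis is a gauge transformation.

\section{Microdifferential operators}\label{sec:micro}

Throughout this section and the next, we fix a system of eigenlines.

\subsection{Microlocalization}
Let $K$ be the localization of $S$ at its nonzero homogeneous elements. Set $E_K=E\otimes_SK$ and $R_K=R\otimes_SK$. Let $\Psi_p$ be the space of formal sums $\sum_{j\le p}\pi_j$, with $\pi_j\in O\otimes E_K$ homogeneous of degree $j$. The Leibniz product
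$$P\circ Q=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha P\,\partial_x^\alpha Q$$
makes $\Psi=\bigcup\Psi_p$ a complete filtered ring containing $A$. The symbol of $P\in\Psi_p$ means its component of degree $p$.

For a Zariski open set $V\subset\PP$, let $\cA_p(V)\subset\Psi_p$ consist of the sums whose components are all regular over $V$. The word \emph{locally} will refer to this topology.

The hypothesis $n\ge2$ enters through the following fact.

\medskip
\noindent{\bf (H)}\ \ \emph{A homogeneous element of $O\otimes E_K$ that is regular over all of $\PP$ lies in $O\otimes E$. It vanishes if its degree is less than $-\gamma$. Likewise, an everywhere regular element of $O\otimes R_K$ of negative degree vanishes.}

\medskip
\noindent In particular,
\begin{equation}\label{eq:global}
H^0(\PP,\cA_p/\cA_q)=A_p\qquad\text{for }q<-\gamma,\ q\le p.
\end{equation}

\subsection{Diagonal parts}
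For homogeneous $f\in S$, the centralizer of $\iota(R)$ in $O\otimes E[1/f]$ is $\iota(O\otimes R[1/f])$. Indeed, for each $y$ this is the equality $\cEnd(\cL_y)=\O_Z$. The preimage depends holomorphically on $y$ because $\iota$ is injective for each $y$.

Since $Z$ is reduced, $R_K$ is \'etale over $K$. Hence $\partial/\partial\xi_a$ extends to a derivation $\vartheta_a$ of $R_K$, and the diagonal is cut out by an idempotent $\epsilon\in R_K\otimes_KR_K$. This ring acts on $O\otimes E_K$ by left and right multiplication, and
$$\tau_r=r\otimes1-1\otimes r$$
acts as $[\iota(r),\cdot\,]$. Define the \emph{diagonal part} $\pi^\Delta\in O\otimes R_K$ of $\pi\in O\otimes E_K$ by
$$\epsilon\pi=\iota(\pi^\Delta).$$
At a general point $(y,\xi)$, this is the diagonal of $\pi$ in a basis of joint eigenvectors. The map $\pi\mapsto\pi^\Delta$ is linear over $O\otimes R_K$ on both sides, so it kills commutators with elements of $\iota(O\otimes R_K)$. Set
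$$\Psi_p^\circ=\{P\in\Psi_p\mid\text{the symbol of $P$ has zero diagonal part}\}.$$
Thus $\Psi_{p-1}\subset\Psi_p^\circ\subset\Psi_p$.

\begin{Lem}\label{lem:bracket}
Let $r\in O\otimes R_K$ have degree $p$ and let $s\in R_\ell$.

\emph{(a)} For each coordinate $v$ among the $x_a$ and $t_j$, one has $(\partial_v\iota(r))^\Delta=\partial_vr$.

\emph{(b)} If $T\in\Psi_\ell$ and $P\in\Psi_p$ have symbols $\iota(s)$ and $\iota(r)$, then $[T,P]\in\Psi_{\ell+p-1}$, and its symbol has diagonal part $\sum_a\vartheta_a(s)\,\partial_{x_a}r$.
\end{Lem}

\begin{proof}
A $K$-linear derivation from the \'etale algebra $R_K$ to a bimodule is inner. So there are matrices $C_a$ and $C'_v$, independent of $r$, with
$$\partial_{\xi_a}\iota(r)=\iota(\vartheta_ar)+[C_a,\iota(r)],\qquad
\partial_v\iota(r)=\iota(\partial_vr)+[C'_v,\iota(r)].$$
This proves (a). Up to commutators with $\iota(s)$ and $\iota(r)$, the symbol in (b) is
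$$\sum_a\big(\partial_{\xi_a}\iota(s)\,\partial_{x_a}\iota(r)-\partial_{\xi_a}\iota(r)\,\partial_{x_a}\iota(s)\big).$$
Substitute the formulas above. The terms with no commutator give the stated expression. Those with one commutator have zero diagonal part. Those with two have the form
$$[C,\iota(s)][C',\iota(r)]-[C,\iota(r)][C',\iota(s)].$$
In a basis of eigenvectors, with eigenvalues $s^i$ and $r^i$, the $i$-th diagonal entry of this is
$$\sum_jC_{ij}C'_{ji}\big((s^j-s^i)(r^i-r^j)-(r^j-r^i)(s^i-s^j)\big)=0.\qedhere$$
\end{proof}

\begin{Lem}\label{lem:imbed}
Suppose the sections $s_j\in R_\ell$ imbed $Z$. Then, locally on $\PP$, the $s_j$ generate $R$ as an $S$-algebra, the $\tau_{s_j}$ generate the ideal of the diagonal in $R\otimes_SR$, and the $ds_j$ generate the K\"ahler differentials $\Omega_R$.
\end{Lem}

\begin{proof}
Over $\C^n\setminus0$, the scheme $\Spec R$ is the total space of $\cN^{-1}$ with its zero section removed. On it, the map $s=(s_j)$ is the fiberwise $\ell$-th power map followed by an imbedding. So $s$ is unramified, which is the last assertion. The map $(\xi,s)$ is also injective, and $\xi$ is finite. Hence $(\xi,s)$ is a closed immersion over $\C^n\setminus0$. This gives the other two assertions.
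\end{proof}

\subsection{Test families}

\begin{Def}
A \emph{test family} is a finite set of operators $T_j\in A_\ell$, $\ell\ge1$, with symbols $\iota(s_j)$, where the sections $s_j\in R_\ell$ imbed $Z$. Given a test family, set
$$\cC_q=\{P\in\Psi\mid[T_j,P]\in\Psi^\circ_{\ell+q}\text{ for all }j\}.$$
Let $\cC_{-\infty}=\bigcap_q\cC_q$ be the centralizer of the family. The family has \emph{precision} $w\in\{1,2,\dots,\infty\}$ if all the $T_j$ lie in $\cC_{\ell-w}$.
\end{Def}

A commuting test family has precision $\infty$. We shall see that the flows of top order in a solution have precision $k$. Until the end of section \ref{sec:almost}, fix a test family of precision $w$.

\begin{Lem}\label{lem:symbol}
One has $\Psi_q\subset\cC_q$. An operator $P\in\Psi_q$ lies in $\cC_{q-1}$ if and only if its symbol lies in $\iota(O_t\otimes R_K)$.
\end{Lem}

\begin{proof}
Let $\pi$ be the symbol of $P$. Then $[T_j,P]$ has symbol $[\iota(s_j),\pi]$, whose diagonal part is zero. This proves the inclusion. By Lemma \ref{lem:imbed}, these symbols all vanish if and only if $\pi=\iota(r)$ for some $r\in O\otimes R_K$. In that case, by Lemma \ref{lem:bracket}, $P\in\cC_{q-1}$ if and only if
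$$\sum_a\vartheta_a(s_j)\,\partial_{x_a}r=0\qquad\text{for all }j.$$
Since the $ds_j$ generate the differentials, this means that $r$ is independent of $x$.
\end{proof}

For commuting scalar operators this is the familiar constancy of symbols; see \cite[\S2]{KOZ}.

\subsection{Local lifts}
Let $\cG_p$ be the set of operators $G\in\Psi_p$, with symbol in $\iota(O_t\otimes R_K)$, such that
\begin{equation}\label{eq:G}
[G,\cC_q]\subset\Psi^\circ_{p+q}\qquad\text{for all }q.
\end{equation}
It is an $O_t$-module containing $\cG_{p-1}$. By the definition of $\cC_q$, each $T_j$ lies in $\cG_\ell$. Applying \eqref{eq:G} to the $T_j$ gives
\begin{equation}\label{eq:GinC}
\cG_p\subset\cC_{p-w}.
\end{equation}

The next lemma adapts Schur's use of fractional powers.

\begin{Lem}\label{lem:lift}
Let $r\in O_t\otimes R_K$ have degree $p$ and be regular over a point of $\PP$. Then $\iota(r)$ is the symbol of an element of $\cG_p$ that is regular near that point.
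\end{Lem}

\begin{proof}
The identities
$$[GG',P]=G[G',P]+[G,P]G',\qquad[G^{-1},P]=-G^{-1}[G,P]G^{-1}$$
show that $\cG_p\cG_{p'}\subset\cG_{p+p'}$, and that $G^{-1}\in\cG_{-p}$ whenever $G\in\cG_p$ has invertible symbol. Here we use the linearity of the diagonal part.

We may assume $r\in R_K$. Let $\lambda$ be a linear form that does not vanish at the given point. Since the $s_j$ imbed $Z$, each of $\lambda^\ell$ and $r/\lambda^p$ is a quotient of two forms in the $s_j$, with denominator having no zero on the fiber of $\phi$ over the point. Replace $s_j$ by $T_j$, ordering the monomials in any way. We obtain $G'\in\cG_\ell$ and $G''\in\cG_0$, regular near the point, with symbols $\lambda^\ell$ and $\iota(r/\lambda^p)$.

The symbol of $G'$ is scalar. So successive approximation gives an operator $\Xi$ with symbol $\lambda$, regular near the point, such that $\Xi^\ell=G'$. For any $P$,
$$[G',P]=\sum_i\Xi^i[\Xi,P]\Xi^{\ell-1-i}.$$
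Thus the leading term of $[G',P]$ is $\ell\lambda^{\ell-1}$ times that of $[\Xi,P]$. It follows that $\Xi\in\cG_1$. The required lift is $G''\Xi^p$.
\end{proof}

\begin{Lem}\label{lem:split}
Let $P\in A_p\cap\cC_q$, where $q$ is an integer with $p-w\le q\le p$. Then locally
$$P=P'+P'',\qquad P'\in\cG_p,\quad P''\in\cA_q.$$
If $q>p-w$, the symbol of $P''$ is independent of all choices modulo $\iota(O_t\otimes R_K)$.
\end{Lem}

\begin{proof}
If $p>q$, Lemmas \ref{lem:symbol} and \ref{lem:lift} let us cancel the symbol of $P$, locally, by an element of $\cG_p$. By \eqref{eq:GinC}, the remainder is still in $\cC_q$. Repeat until its order is at most $q$. Two choices of $P''$ differ by an element of $\Psi_q\cap\cC_{p-w}$, so the last assertion follows from Lemma \ref{lem:symbol}.
\end{proof}

\section{Almost commuting differential operators}\label{sec:almost}

\subsection{Constants}\label{subsec:constants}
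Choose $\rho\ge1$ so that $R_K$ is generated as a $K$-algebra by homogeneous elements of $R$ of degree $\le\rho$. Choose $p_0\ge1$ so that $\cN^p$ is very ample for $p\ge p_0$. Set
\begin{equation}\label{eq:constants}
\begin{aligned}
\kappa&=\gamma+2\rho, &\qquad h&=\sum_{j>-\kappa}h^1(Z,\cN^j),\\
p_1&=p_0+h, & k_0&=2p_1+\kappa+1.
\end{aligned}
\end{equation}
The sum is finite by Serre vanishing. These integers depend only on $(Z,\cN,\xi,c)$. For $p\le w-\kappa$, define the $O_t$-module
$$\cB_p=A_p\cap\cC_{-\kappa}.$$

\subsection{A gap}
A differential operator that commutes with the test family to a fixed accuracy does so to the full precision of the family.

\begin{Prop}\label{prop:gap}
One has $\cB_p\subset\cC_{p-w}$, and the commutator of two elements of $\cB_p$ has order at most $2p-w$. In particular, if $w=\infty$, then $\bigcup_p\cB_p$ is the centralizer of the test family in $A$, and it is commutative.
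\end{Prop}

\begin{proof}
We may assume $p\ge-\gamma$. Suppose $P\in A_p\cap\cC_e$ with $p-w<e\le-\kappa$. It suffices to show that $P\in\cC_{e-1}$. Write $P=P'+P''$ locally, by Lemma \ref{lem:split} with $q=e$, and let $\pi$ be the symbol of $P''$.

Let $r\in R$ be homogeneous of degree $\le\rho$. Then $\tau_r\pi$ is independent of the choices, hence everywhere regular. Its degree is at most $e+\rho<-\gamma$, so it vanishes by (H). Therefore $\pi=\iota(r')$ for a local section $r'$ of $O\otimes R$.

The derivatives $\partial_{x_a}r'$ are again independent of the choices, and have degree $e<0$. So they vanish too. By Lemma \ref{lem:symbol}, $P''\in\cC_{e-1}$. Since $P'\in\cC_{p-w}\subset\cC_{e-1}$, the first assertion follows.

Now let $P,Q\in\cB_p$. Write $P=P'+P''$ with $P''\in\cA_q$, for any integer $q$ with $p-w\le q\le p$. Since $Q\in\cC_q$, both $[P',Q]$ and $[P'',Q]$ have order at most $p+q$. This proves the second assertion.
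\end{proof}

\subsection{Existence}

\begin{Prop}\label{prop:exist}
For $j\le w-\kappa$, the symbol map imbeds $\cB_j/\cB_{j-1}$ in $O_t\otimes R_j$. For $0\le p\le w-\kappa$, the $O_t$-module $\cB_p$ is finitely generated, and
$$\rk\cB_p\ \ge\ \sum_{j=0}^p\dim R_j-h.$$
\end{Prop}

\begin{proof}
The first statement follows from Lemma \ref{lem:symbol}, and implies finite generation. For $-\kappa\le j\le p$, consider the sheaves
$$\cQ_j=(\cA_j\cap\cC_{-\kappa})/\cA_{-\kappa}\ \subset\ \cA_j/\cA_{-\kappa}.$$
By \eqref{eq:global} and the inclusion $\Psi_{-\kappa}\subset\cC_{-\kappa}$, we have $H^0(\cQ_j)=\cB_j$.

For $j>-\kappa$, the symbol gives an exact sequence
$$0\to\cQ_{j-1}\to\cQ_j\to O_t\otimes\phi_*\cN^j\to0.$$
The image lies in the last term by Lemma \ref{lem:symbol}. The map is onto by Lemma \ref{lem:lift}, since $\cG_j\subset\cC_{j-w}\subset\cC_{-\kappa}$.

By the long exact sequence, the passage from $\cQ_{j-1}$ to $\cQ_j$ adds at least $h^0(\cN^j)-h^1(\cN^j)$ to the number $\rk H^0-\rk H^1$. Since $\cQ_{-\kappa}=0$, the estimate follows.
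\end{proof}

\section{The flows}\label{sec:flows}

Let $L_1,\dots,L_m$ be a solution. The operators in $\cB_p$ depend on $t$ in an arbitrary way. We now show that the flows define a connection on $\cB_p$, and take its flat sections.

\subsection{Flat sections}

\begin{Lem}\label{lem:order}
Suppose given a test family of precision $w\ge k$, such that $L_i\in\cC_0$ for all $i$. Let $0\le p\le w-\kappa$.

\emph{(a)} If $P\in\cB_p$ has symbol $\iota(r)$, then $\delta_iP$ has order at most $p$, and its symbol has diagonal part $\partial_{t_i}r$.

\emph{(b)} Suppose $\cB_p$ is stable under the $\delta_i$. Then the leading symbols of its flat elements lie in $\iota(R)$, and they span a subspace of codimension at most $h$ in $\iota(R_0\oplus\dots\oplus R_p)$.
\end{Lem}

\begin{proof}
(a) By Lemma \ref{lem:split}, locally $L_i=L'+L''$ with $L'\in\cG_{k_i}$ and $L''\in\cA_0$. By Proposition \ref{prop:gap}, $P\in\cC_{p-w}\subset\cC_{p-k_i}$. So $[L',P]\in\Psi_p^\circ$. Also $[L'',P]\in\Psi_p^\circ$, since its symbol is a commutator with $\iota(r)$. Now apply Lemma \ref{lem:bracket}(a) to $\partial_{t_i}P$.

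(b) The $\delta_i$ form an integrable connection on the finitely generated $\C\{t\}$-module $\cB_p$. Hence its flat elements form a vector space of dimension $\rk\cB_p$. By (a), applied to each $\cB_j$ with $j\le p$, their leading symbols are independent of $t$. The assertion follows from Proposition \ref{prop:exist}.
\end{proof}

\subsection{Stability}
Assume that the $s_j$, $j\in J$, imbed $Z$, and take $\{L_j\}_{j\in J}$ as the test family. By \eqref{eq:ZS} and Lemma \ref{lem:bracket}(a), $[L_j,L_i]\in\Psi_k^\circ$ for all $i$ and $j$. So every $L_i$ lies in $\cC_0$, and the family has precision $k$.

\begin{Lem}\label{lem:koszul}
Let $0\le p<k-\kappa$. Suppose the operators $Q_i\in A_p$, $i\in J$, satisfy
$$[L_j,Q_i]-[L_i,Q_j]\in A_p\qquad\text{for all }i,j\in J.$$
Then $Q_i\in\cB_p$ for all $i\in J$.
\end{Lem}

\begin{proof}
All the $Q_i$ lie in $\cC_p$. Assume they lie in $\cC_e$, with $-\kappa<e\le p$. We show that they lie in $\cC_{e-1}$.

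Write $Q_i=Q_i'+Q_i''$ locally, by Lemma \ref{lem:split} with $q=e$. The symbol $\pi_i$ of $Q_i''$ is well defined modulo $\iota(O_t\otimes R_K)$. By \eqref{eq:GinC}, $[L_j,Q_i']$ has order at most $p$. Since $p\le k+e-2$,
\begin{equation}\label{eq:cocycle}
[L_j,Q_i'']-[L_i,Q_j'']\in\Psi_{k+e-2}.
\end{equation}

\emph{Step 1: the $\pi_i$ are diagonal.} Write $\tau_j=\tau_{s_j}$. In degree $k+e$, equation \eqref{eq:cocycle} reads $\tau_j\pi_i=\tau_i\pi_j$. By Lemma \ref{lem:imbed}, $1-\epsilon=\sum b_j\tau_j$ for some $b_j\in R_K\otimes_KR_K$ of degree $-k$. Set
$$\theta=\sum_jb_j(1-\epsilon)\pi_j.$$
Then $\theta$ has degree $e-k$, does not depend on the local decompositions, and satisfies $\tau_i\theta=(1-\epsilon)\pi_i$.

Let $r,r'\in R$ be homogeneous of degree $\le\rho$. By Lemma \ref{lem:imbed}, near any point $\tau_r=\sum\beta_i\tau_i$ with regular coefficients. Since $\tau_{r'}\epsilon=0$,
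$$\tau_{r'}\tau_r\theta=\sum_i\beta_i\tau_{r'}\pi_i.$$
So $\tau_{r'}\tau_r\theta$ is everywhere regular. Its degree is at most $p-k+2\rho<-\gamma$, so it vanishes by (H). The products $\tau_{r'}\tau_r$ generate the ideal $(1-\epsilon)$. Hence $\theta=0$, and $\pi_i=\iota(r_i)$ for local sections $r_i$ of $O\otimes R$.

\emph{Step 2: the $r_i$ are independent of $x$.} The derivations
$$v_i=\sum_a(\partial_{x_a}r_i)\,\vartheta_a$$
do not depend on the local decompositions. By Lemma \ref{lem:bracket}(b), the diagonal part of \eqref{eq:cocycle} in degree $k+e-1$ reads $v_i(s_j)=v_j(s_i)$.

Fix an index $b$. By Lemma \ref{lem:imbed}, near any point $d\xi_b=\sum\alpha_j\,ds_j$ with regular coefficients of degree $1-k$. The derivation $v=\sum\alpha_jv_j$ satisfies
\begin{equation}\label{eq:v}
v(s_i)=\sum_j\alpha_jv_i(s_j)=v_i(\xi_b).
\end{equation}
This shows that $v$ is independent of the point and of the $\alpha_j$. Therefore
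$$v(\xi_a)=\sum_j\alpha_j\,\partial_{x_a}r_j$$
is everywhere regular. Its degree is $e+1-k<0$, so it vanishes by (H). Thus $v=0$, and \eqref{eq:v} gives $\partial_{x_b}r_i=0$.

By Lemma \ref{lem:symbol}, $Q_i''\in\cC_{e-1}$. Hence $Q_i\in\cC_{e-1}$.
\end{proof}

\begin{Prop}\label{prop:stable}
For $0\le p<k-\kappa$, the module $\cB_p$ is stable under all the $\delta_i$.
\end{Prop}

\begin{proof}
Let $P\in\cB_p$ and set $Q_i=\delta_iP$. By Lemma \ref{lem:order}(a), $Q_i\in A_p$. Since the $\delta_i$ commute, $\delta_jQ_i=\delta_iQ_j$. For $i,j\in J$ this gives the hypothesis of Lemma \ref{lem:koszul}. So $Q_j\in\cB_p$ for $j\in J$.

Now let $i$ be arbitrary and $j\in J$. Then $\delta_jQ_i=\delta_iQ_j$ has order at most $p$, again by Lemma \ref{lem:order}(a). So $[L_j,Q_i]$ has order at most $p$. Hence $Q_i\in\cC_{p-k+1}\subset\cC_{-\kappa}$.
\end{proof}

\subsection{The commutative ring}

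\begin{Thm}\label{thm:ring}
Assume that $k\ge k_0$ and that the $s_j$, $j\in J$, imbed $Z$. Then there is a commutative algebra $B\subset A$ of flat operators such that

\emph{(i)} $\gr B$ is a subalgebra of $\iota(R)$ of codimension at most $h$;

\emph{(ii)} $B$ contains every flat operator that commutes with $B$.
\end{Thm}

\begin{proof}
By \eqref{eq:constants}, $p_1<k-\kappa$. So Proposition \ref{prop:stable} and Lemma \ref{lem:order}(b) apply to $\cB_{p_1}$. Among the $h+1$ degrees $p_0,\dots,p_1$, there is therefore a degree $\ell$ such that every element of $\iota(R_\ell)$ is the symbol of a flat element of $\cB_\ell$. Choose such elements $T_\alpha$, lifting a basis of $R_\ell$.

By Proposition \ref{prop:gap}, their commutators have order at most $2p_1-k<-\gamma$, and so vanish. Since $\cN^\ell$ is very ample, the $T_\alpha$ form a test family of precision $\infty$.

From now on use this test family. By Proposition \ref{prop:gap}, the new $\cB_p$ is the centralizer of the $T_\alpha$ in $A_p$, and $\bigcup\cB_p$ is commutative. Flatness gives
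$$[L_i,T_\alpha]=\partial_{t_i}T_\alpha\in\Psi_\ell^\circ,$$
so once more $L_i\in\cC_0$. If $P\in\cB_p$, then $\delta_iP$ commutes with the $T_\alpha$, and has order at most $p$ by Lemma \ref{lem:order}(a). So every $\cB_p$ is stable under the $\delta_i$.

Let $B$ be the algebra of flat elements of $\bigcup\cB_p$. Lemma \ref{lem:order}(b) gives (i), and (ii) holds because $B$ contains the $T_\alpha$.
\end{proof}

\section{The spectral variety}\label{sec:variety}

We pass from $B$ to a projective variety by the Rees construction, as in \cite{Mum2,KOZ}, and then identify the connection. In the next proposition $m=0$ is allowed, in which case we set $k=1$.

\begin{Prop}\label{prop:variety}
Suppose a solution admits a commutative algebra $B$ of flat operators with properties \emph{(i)} and \emph{(ii)}. Then it is a Krichever solution, and $B$ is the image of $H^0(X,\O(*Z))$.
\end{Prop}

\begin{proof}
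\emph{The variety.} Identify $\gr B$ with a subalgebra of $R$. It has finite codimension, so it is finitely generated and agrees with $R$ in large degrees. Set
$$\tilde B=\bigoplus_p(B\cap A_p)z^p,\qquad X=\Proj\tilde B.$$
The equation $z=0$ defines $\Proj\gr B=Z$, whose complement is $\Spec B$. At each point of $X$ there are nonvanishing elements of $\tilde B$ of all large degrees. Hence $\O_X(1)$ is an ample line bundle, and $Z$ is a Cartier divisor with $\O(Z)=\O_X(1)$ and normal bundle $\cN$.

Since $R$ is reduced and $R_0=\C$, the ring $B$ is reduced and has no nontrivial idempotents. So $X$ is reduced and has no isolated points. Every component of $X$ meets the ample divisor $Z$, and therefore has dimension $n$.

\emph{The sheaf.} Let $\tilde M=\bigoplus_pM_pz^p$. It is a graded $O\otimes\tilde B$-module, free over $O$, with $\tilde M/z\tilde M=O\otimes S^d$. It is finitely generated, since $\gr B$ contains a power of each $\xi_a$. Thus it defines a germ along $X\times\{0\}$ of a coherent analytic sheaf $\cM$ on $X\times\C^{n+m}$, flat over the second factor.

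The restriction of $\cM$ to $Z$ is the family of line bundles $\cL_y$, and $z$ is not a zero divisor on $\cM$. So $\cM$ is invertible near $Z$.

Let $\cF$ be the restriction of $\cM$ to $y=0$. It is the sheaf associated to the fiber $\tilde M|_{y=0}$. On this fiber $z$ is not a zero divisor, and the quotient by $z$ is $S^d$. So the fiber is a Cohen--Macaulay module of dimension $n+1$. It follows that $\cF$ is torsion-free, that \eqref{eq:ACM} holds, and that
$$H^0(X,\cF(pZ))=M_p|_{y=0}\qquad\text{for all }p.$$
Since $H^1(X,\cF(pZ))=0$, base change shows that $M_p$ is the module of all germs of sections of $\cM(pZ)$ along $X\times\{0\}$.

\emph{The connection.} The operators $\nabla_{x_a}$ and $\nabla_{t_j}$ commute with $B$, and raise the filtration of $M$ by $1$ and $k_j$ respectively. They define a flat connection on $\cM(*Z)$ in the $y$ directions, linear over $\O_X$.

With respect to a local generator of $\cM$ near $Z$, this connection is given by a scalar $1$-form with poles along $Z$. Its polar part does not depend on the generator. We obtain a $1$-form in $y$ with values in $\Pi$, which is closed because $\nabla$ is flat. Write it as $d\mu$, with $\mu(0)=0$.

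On $\gr M$, the operators $\nabla_{x_a}$ and $\nabla_{t_j}$ act by $\xi_a$ and $s_j$. Hence $\partial_{x_a}\mu=\xi_a$, and $\partial_{t_j}\mu$ has order $\le k_j$ and leading coefficient $s_j$. So $\mu$ is as in subsection \ref{subsec:krichever}.

Differentiation in $y$ is a flat connection on the family $\cP_{\mu(y)}(*Z)$, with the same polar part $d\mu$. Therefore $\cM\otimes\cP_{\mu}^{-1}$ has a flat connection in the $y$ directions with no poles. A coherent analytic sheaf on a product of $X$ and a polydisc, with an integrable connection along the polydisc, is the pullback of a sheaf on $X$ with the trivial connection \cite[I.2.23]{D}. Thus
$$\cM\simeq\cF\otimes\cP_{\mu(y)},$$
compatibly with the connections. Taking sections, $M\simeq M(\cF,\mu)$ as filtered modules with connection. The standard basis of $M$ becomes a filtered basis $\psi$ with $\partial_{t_j}\psi=L_j\psi$.

\emph{Endomorphisms.} Near $Z$ we have $\cEnd(\cF)=\O_X$. An algebraic endomorphism of $\cF$ over $X\setminus Z$ acts on $M(\cF,\mu)$, commuting with $\nabla$ and with $B$. By (ii), it belongs to $B$. So $\cEnd(\cF)=\O_X$ everywhere.
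\end{proof}

Theorem \ref{thm:ring} and Proposition \ref{prop:variety} give the first theorem of the introduction.

\begin{Thm}\label{thm:main}
Let $n\ge2$, and let $k_0$ be given by \eqref{eq:constants}. Assume that $k\ge k_0$ and that the sections $s_j$, $j\in J$, imbed $Z$. Then every solution is a Krichever solution.
\end{Thm}

\begin{Thm}\label{thm:commuting}
Let $n\ge2$, and let $\iota$ be a system of eigenlines depending only on $x$. Let $T_j(x,\partial_x)$ be commuting operators of order $\ell\ge1$, with symbols $\iota(s_j)$, where the $s_j\in R_\ell$ imbed $Z$. Then their centralizer in $A$ is the image of $H^0(X,\O(*Z))$ under the Krichever construction, for some Krichever data and $\mu=\sum x_a\xi_a$.
\end{Thm}

\begin{proof}
Take $m=0$, so that $O_t=\C$ and every operator is flat. By Propositions \ref{prop:gap} and \ref{prop:exist}, with $w=\infty$, the centralizer is commutative and satisfies (i) and (ii). Apply Proposition \ref{prop:variety}.
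\end{proof}

\section{Linearization}\label{sec:linear}

Given Krichever data, set $Y=\Pic^0(X)$. The map
$$\cl:\Pi\to Y,\qquad\nu\mapsto[\cP_\nu],$$
is a homomorphism of complex Lie groups. Up to sign, its differential is the connecting map $\Pi\to H^1(X,\O_X)$. Parts (a) and (b) below hold for every Krichever solution. Part (a) is essentially the algebraic form of the construction given in \cite[\S\S2--3]{R}.

\begin{Thm}\label{thm:linear}
Consider a solution satisfying the hypotheses of Theorem \ref{thm:main}, with the data $(X,Z,\cF,\mu)$ constructed above.

\emph{(a)} There are matrices $\Lambda_\nu$, linear in $\nu\in\Pi$, whose entries are polynomials in $\xi$ with coefficients in the algebraic local ring $\O_{Y,0}$, such that after a gauge transformation
$$L_j=\Lambda_{\partial_{t_j}\mu}\big(\cl(\mu(y)),\partial_x\big).$$

\emph{(b)} If $Z$ is smooth, then $X$ is normal, $Y$ is an abelian variety, and $Y\to\Pic^0(Z)$ has finite kernel. If moreover $H^1(Z,\O_Z)=0$, then in a suitable gauge the coefficients of the $L_j$ depend only on $t$.

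\emph{(c)} The differential of $\cl$ has rank at most $h$.

\emph{(d)} For fixed $(Z,\cN,\xi,c)$, the triples $(X,Z,\cF)$ that occur form a bounded family.
\end{Thm}

\begin{proof}
(a) Fix $o\in X\setminus Z$, and let $\cP$ be the Poincar\'e bundle on $X\times Y$, trivialized along $\{o\}\times Y$. For $\nu\in\Pi$, let $\partial_\nu$ be the invariant vector field $d\cl(\nu)$. The Kodaira--Spencer class of $\cP$ along $\partial_\nu$ is the coboundary of the polar part $\nu$. So, locally on $Y$, there is an algebraic connection $\nabla_\nu$ on $\cP(*Z)$ along $\partial_\nu$, linear over $\O_X$, with polar part $\nu$.

Since $H^0(X,\O_X)=\C$, there is exactly one such connection that is trivial along $\{o\}\times Y$. Hence $\nabla_\nu$ is globally defined and linear in $\nu$. The commutator of two of these operators is a function without poles that vanishes along $\{o\}\times Y$, so it is zero.

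As in subsection \ref{subsec:krichever}, the stalk at $0\in Y$ of the direct image of $\cF\otimes\cP(*Z)$ has a filtered basis over $\O_{Y,0}[\nabla_{\xi_1},\dots,\nabla_{\xi_n}]$. Let $\Lambda_\nu$ be the matrix of $\nabla_\nu$ in this basis. Pull back by $\cl\circ\mu$. The bundle $\cP$ becomes $\cP_{\mu(y)}$. By the same uniqueness, $\nabla_{\xi_a}$ and $\nabla_{\partial_{t_j}\mu}$ become $\partial_{x_a}$ and $\partial_{t_j}$. This proves (a).

(b) The variety $X$ is smooth along the ample divisor $Z$, so its singular locus is finite. Since $\cF$ is Cohen--Macaulay, $\O_X=\cEnd(\cF)$ has depth at least $2$ at each closed point. So $X$ is normal, and $Y$ is an abelian variety. On a normal complex projective variety of dimension at least $2$, the inverse of an ample line bundle has no $H^1$ \cite{Mum1}. Thus $H^1(X,\O_X)\to H^1(Z,\O_Z)$ is injective. The last assertion follows from (a).

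(c) The space $\Pi$ has dimension at most $\sum_{j=1}^k\dim R_j$. The kernel of $d\cl$ contains $(B\cap A_k)/\C$, whose dimension is at least $\sum_{j=1}^k\dim R_j-h$.

(d) Choose $p_2\ge p_0$ so that $R_iR_j=R_{i+j}$ for $i,j\ge p_2$, and set $q=2p_2+2h$. The algebra $\gr B$ differs from $R$ in at most $h$ degrees. Every $j\ge q$ is a sum of two integers $\ge p_2$, neither of which is among these degrees. So $\gr B\supset R_j$ for all $j\ge q$.

It follows that the Veronese subring of $\tilde B$ of degree $2q$ is generated in degree one. This imbeds $X$ in a projective space of bounded dimension, with $2qZ$ as a hyperplane section.

Since $\xi_a^q\in\gr B$, the module $\tilde M|_{y=0}$ is generated in degrees $\le c_d+nq$. So $\cF(jZ)$ is generated by global sections for $j\ge c_d+(n+1)q$. The Hilbert function of $\cF$ is determined by $c$. Hence $\cF$ belongs to one of finitely many Quot schemes, and $X$ is its support.
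\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The hypotheses are needed}

\begin{Ex}[{\bf Symbols that do not imbed}]
Let $n=2$, $d=1$, $Z=\mathbb P^1$ and $k\ge3$. For an arbitrary function $u$, the operators
$$L_1=\partial_{x_1}^k+u(x_1)\partial_{x_1}^{k-2},\qquad L_2=\partial_{x_2}^k$$
form a solution. Their symbols define a finite morphism on $Z$ that is not an imbedding.

If this were a Krichever solution, then by Theorem \ref{thm:linear}(b) some gauge transformation would make its coefficients independent of $x$. Inspection of the coefficients of $\partial_{x_1}^{k-1}$ and $\partial_{x_1}^{k-2}$ shows that $u$ would be constant.
\end{Ex}

\begin{Ex}[{\bf Flows of low order}]
Let $n=d=2$ and $c=(0,e)$, with $e\ge1$. Let $q$ be a square-free binary form of degree $2e$, and let $Z$ be the smooth curve $\eta^2=q(\xi)$. Then $R=S\oplus S\eta$. Fix $k$ with $e<k<3e$, and set
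$$\zeta=q(\xi)+\sum_{|\alpha|=k-e}t_\alpha\xi^\alpha,\qquad
\Gamma=\begin{pmatrix}0&1\\ \zeta&0\end{pmatrix}.$$
With $\xi=\partial_x$, the operators
$$L_\alpha=\xi^\alpha\Gamma\quad(|\alpha|=k-e),\qquad L_\beta=\xi^\beta\quad(|\beta|=k)$$
form a solution, whose eigenfunctions are Airy functions of $\zeta$. The symbols span $R_k$, so they imbed $Z$. We claim that this is not a Krichever solution. Thus, for these data, Theorem \ref{thm:main} fails with any $k_0<3e$.

Suppose the contrary. The eigenlines are constant, so $\cl\circ\mu$ is constant by Theorem \ref{thm:linear}(b). Then each $\xi_a$ is the polar part of a function $f_a$, and $Q=L_{f_a}-\partial_{x_a}$ is flat of order $\le0$. In particular $[L_j,Q]$ has order $\le0$ for all $j$.

By Lemma \ref{lem:symbol}, $Q=\varphi(t)+Q'$ with $Q'$ of negative order. If $Q'\ne0$, its order is at least $-e>-k$, so its leading symbol commutes with $\iota(R)$. But $R$ has no elements of negative degree. So $Q'=0$, and the flat operator $Q$ is a constant.

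Hence every $L_f$ commutes with $\partial_x$, and is a matrix $P(t,\xi)$ of polynomials in $\xi$. Let $t_0$ be the time attached to $\alpha=(k-e,0)$. Then
$$\partial_{t_0}P=\xi_1^{k-e}[\Gamma,P],\qquad\partial_{t_0}\zeta=\xi_1^{k-e}.$$
So $\partial_{t_0}^jP$ is divisible by $\xi_1^{j(k-e)}$, and vanishes for large $j$. Thus, for general $\xi$, the matrix $P$ is a polynomial solution of $dP/d\zeta=[\Gamma,P]$.

Its upper right entry $b$ satisfies $b'''=4\zeta b'+2b$, which has no nonzero polynomial solution. The equation for $P$ then forces $P$ to be scalar. This is absurd, since the symbols of the $L_f$ fill $R$ in large degrees.
\end{Ex}

\subsection{Theta divisors}
Theorem \ref{thm:main} turns the problem of solving \eqref{eq:ZS} into that of finding the varieties that contain $Z$ as an ample divisor. For the characteristic variety of Nakayashiki's operators \cite{N}, the equations recover the abelian variety.

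\begin{Prop}
Let $Z$ be a smooth theta divisor on a simple principally polarized abelian variety $W$ of dimension $n\ge3$, and let $\cN$ be its normal bundle. Consider a solution satisfying the hypotheses of Theorem \ref{thm:main}. Then either its coefficients depend only on $t$ in a suitable gauge, or $X\simeq W$.
\end{Prop}

\begin{proof}
If $\cl=0$, the first alternative holds by Theorem \ref{thm:linear}(a). Assume $\cl\ne0$. Since $W$ is simple, Theorem \ref{thm:linear}(b) shows that $Y\to\Pic^0(Z)=\Pic^0(W)$ is an isogeny. The Poincar\'e bundle defines a morphism $f$ from $X$ to the dual of $Y$. Up to translation, $f|_Z$ is the inclusion in $W$ followed by an isogeny. So $f|_Z$ is unramified.

Suppose $f$ is not surjective. Then $f(X)=f(Z)$. Since $X$ is smooth along $Z$, a small neighborhood of any point of $Z$ maps into the corresponding branch of $f(Z)$. So $f$ defines a retraction of a neighborhood of $Z$ onto $Z$.

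By Kodaira vanishing, $H^1(Z,\cN^{-j})=0$ for $j>0$. Hence the conormal bundle lifts, linearly over $\O_Z$, to the ideal of $Z$ modulo each of its powers. The formal neighborhood of $Z$ is therefore that of the zero section of $\cN$. It follows that
$$\O(kZ)/\O(-Z)\to\O(kZ)/\O$$
splits as a map of sheaves, and so $\Pi\to H^1(Z,\O_Z)$ is zero. This contradicts $\cl\ne0$.

So $f$ is generically finite. The restriction of $\omega_X$ to $Z$ is $\omega_Z\otimes\cN^{-1}=\O_Z$, and $Z$ is ample. Hence the ramification divisor of $f$ is zero. Thus $f$ is \'etale outside the finite singular locus of $X$. It is therefore finite, and \'etale by purity of the branch locus. So $X$ is an abelian variety. By the Lefschetz theorem, $X$ and $W$ are both isomorphic to the Albanese variety of $Z$.
\end{proof}

\begin{Rem}
For singular $Z$, the variety $X$ need not be normal, and $\Pic^0(X)$ may have a linear part. Baker--Akhiezer modules on singular rational varieties are constructed in \cite{MM}.
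\end{Rem}

\end{document}
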